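\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathsf{f}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\koz}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{inj\,dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Finite injective dimension via Baer's criterion]{Noetherian cohomology and finite injective dimension\\ via Baer's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

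\begin{abstract}
Burke proved that, over a ring with Noetherian cohomology, a complex with bounded above cohomology has finite injective dimension as soon as the cohomology operators of positive degree act nilpotently on it. We give an elementary proof. It combines Koszul objects with Baer's criterion, and needs neither compact generation nor Bousfield localization. We also prove the structural facts about such rings that the original argument quotes, to the extent that we use them.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a commutative graded ring acting on the derived category of an associative ring $R$, so that each $\Ext^*_R(X,Y)$ is a graded $S$-module. The ring $R$ has \emph{Noetherian cohomology} over $S$ when $S$ is Noetherian of finite Krull dimension and $\Ext^*_R(N,N)$ is finitely generated over $S$ for every finitely generated $R$-module $N$. Section \ref{sec:ops} gives the details. Write $S^+$ for the ideal generated by the homogeneous elements of positive degree. An $S$-module is \emph{$S^+$-torsion} if each of its elements is killed by a power of $S^+$.

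We give a new proof of the following theorem of Burke \cite[Theorem 4.2]{Bu}, stated here with the bound that our argument produces.

\begin{introthm}
Suppose that $R$ has Noetherian cohomology over $S$. Let $M$ be a complex of $R$-modules and $h$ an integer such that $H^n(M)=0$ for $n>h$. If $\Ext^*_R(M,M)$ is $S^+$-torsion, then
\[ \id_R M\le h+\id_R R<\infty. \]
\end{introthm}

The cohomology of $M$ need not be finitely generated or bounded below. The theorem applies to commutative complete intersections, where it extends a case of a result of Avramov and Buchweitz \cite[Theorem 4.2]{AB} to arbitrary modules. It also applies to finite dimensional cocommutative Hopf algebras.

Burke works in the homotopy category of injective modules. Using compact generation and a Bousfield localization, he places a resolution of $M$ in the localizing subcategory generated by a resolution of $R$. A second argument, with a bicomplex and a contracting homotopy, then shows that the resolution of $M$ can be truncated.

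We replace both steps by one observation. Take operators that act as zero on $M$, and let $C$ be their Koszul object on a finitely generated module $N$. Then every map from $N$ to a shift of $M$ factors through $C$. The operators depend on $M$, but $C$ never has cohomology in negative degrees. This bounds its projective dimension by $\id_RR$, whatever $N$ is, and Baer's criterion finishes the proof.

Section \ref{sec:back} fixes conventions, and Section \ref{sec:ops} constructs $C$. In Section \ref{sec:fid} we prove that $\id_RR$ is finite and that $C$ has finite projective dimension, and deduce the theorem. These two facts are also needed in \cite{Bu}, which obtains them from results quoted from Avramov and Iyengar; see \cite[3.3]{Bu}. We derive both from one lemma, so that our proof rests only on textbook algebra. Section \ref{sec:apps} records the two applications.

Several ingredients are borrowed. Koszul objects are taken from \cite{AI,BIK}, and the surjectivity in Proposition \ref{approx}(3) is used for another purpose in \cite[\S3]{BIKO}. The idea of cutting a finite complex down to one of finite projective dimension is in \cite[Proposition 3.5]{Bu}. Lemma \ref{top} is a standard Noetherian induction, as in \cite[3.1.14]{BH}, and Proposition \ref{pd} is a variant of a theorem of Bass and Murthy; see \cite[\S3]{GIK}. For results related to Proposition \ref{idR}, over Artin algebras and over algebras that are projective over their base, see \cite[\S5]{BIKO} and \cite[\S6]{GIK}. We have not seen the proofs of the results quoted in \cite[3.3]{Bu}, and we claim no priority for those statements.

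\section{Background}\label{sec:back}

Modules are left modules, and complexes are graded cohomologically.

\begin{chunk}
We write $\D(R)$ for the unbounded derived category and set $\Ext^n_R(X,Y)=\Hom_{\D(R)}(X,\Sigma^nY)$. A complex of injective modules $I$ is \emph{semi-injective} if $\Hom_R(-,I)$ preserves acyclicity. Every complex $Y$ has a quasi-isomorphism to such an $I$, called a semi-injective resolution \cite{Sp}, and then $\Ext^n_R(X,Y)=H^n\Hom_R(X,I)$. The inequality $\id_RY\le m$ means that $I$ can be chosen with $I^n=0$ for $n>m$. When $R$ is left Noetherian, $\Df(R)$ consists of the complexes whose total cohomology is finitely generated.
\end{chunk}

The next two truncation arguments are standard; see \cite[2.4]{AF}.

\begin{chunk}\label{baer}
\emph{If $H^n(M)=0$ for $n>m$ and $\Ext^{m+1}_R(N,M)=0$ for all finitely generated modules $N$, then $\id_RM\le m$.}

Indeed, let $I$ be a semi-injective resolution of $M$ and put $Z=\ker(I^m\to I^{m+1})$. Then $I^m\to I^{m+1}\to\cdots$ is an injective resolution of $Z$, so $\Ext^1_R(N,Z)\cong\Ext^{m+1}_R(N,M)=0$. By Baer's criterion $Z$ is injective. Hence $\cdots\to I^{m-1}\to Z\to0$ is a direct summand of $I$ with acyclic complement, and so is a semi-injective resolution of $M$.
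\end{chunk}

\begin{chunk}\label{trunc}
\emph{Let $R$ be left Noetherian and $C\in\Df(R)$. If $H^n(C)=0$ for $n<-d$ and $\Ext^{d+1}_R(C,L)=0$ for all finitely generated modules $L$, then $C$ is isomorphic in $\D(R)$ to a bounded complex of projective modules that is zero in degrees below $-d$.}

Indeed, resolve $C$ by a bounded above complex $P$ of finitely generated projective modules, and let $\Omega$ be the cokernel of $P^{-d-1}\to P^{-d}$. Then $\Ext^1_R(\Omega,L)\cong\Ext^{d+1}_R(C,L)=0$. Taking for $L$ a first syzygy of $\Omega$ shows that $\Omega$ is projective. The required complex is $0\to\Omega\to P^{-d+1}\to\cdots$.
\end{chunk}

\begin{chunk}\label{local}
Let $A$ be a commutative Noetherian ring. A \emph{finite $A$-algebra} is an $A$-algebra $R$ that is finitely generated as an $A$-module. For $X,Y\in\Df(R)$, each $\Ext^n_R(X,Y)$ is then a finitely generated $A$-module, and for every maximal ideal $\m$ of $A$ one has
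\[ \Ext^n_R(X,Y)_\m\cong\Ext^n_{R_\m}(X_\m,Y_\m). \]
Moreover, every finitely generated $R_\m$-module is the localization of a finitely generated $R$-module. Thus the vanishing hypotheses in Section \ref{sec:fid} pass to $R_\m$, and the vanishing of a given $\Ext^n_R(X,Y)$ can be checked over the rings $R_\m$.
\end{chunk}

\section{Cohomology operators}\label{sec:ops}

Let $S=\bigoplus_{i\ge0}S^i$ be a commutative graded ring.

\begin{chunk}\label{def}
We call $S$ a \emph{ring of cohomology operators} for $R$ if we are given homomorphisms of graded rings $\zeta_X\colon S\to\Ext^*_R(X,X)$, for $X\in\D(R)$, such that
\begin{equation}\label{central}
\zeta_Y(s)\,\alpha=(-1)^{|s||\alpha|}\,\alpha\,\zeta_X(s)
\end{equation}
for all homogeneous $s\in S$ and $\alpha\in\Ext^*_R(X,Y)$. We let $S$ act on $\Ext^*_R(X,Y)$ through $\zeta_Y$. The ring $R$ has \emph{Noetherian cohomology} over $S$ if, in addition, $S$ is Noetherian of finite Krull dimension and the $S$-module $\Ext^*_R(N,N)$ is finitely generated for each finitely generated module $N$.
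\end{chunk}

\begin{chunk}\label{first}
Assume that $R$ has Noetherian cohomology over $S$. Set $A=S^0\cong S/S^+$, a Noetherian ring of finite Krull dimension, and let $N$ and $L$ be finitely generated $R$-modules.
\begin{enumerate}[(1)]
\item The ring $\Ext^*_R(R,R)=R^{\mathrm{op}}$ lies in degree zero, so $\zeta_R(S^+)=0$. It is therefore finitely generated over $A$, whose image is central by \eqref{central}. Thus $R$ is a finite $A$-algebra, and in particular is left Noetherian.
\item The $S$-module $\Ext^*_R(N,L)$ is a direct summand of $\Ext^*_R(N\oplus L,N\oplus L)$, so it is finitely generated.
\item Since $S$ is a finitely generated $A$-algebra, a finitely generated graded $S$-module killed by a power of $S^+$ is zero in high degrees. By (1) and (2), it follows that $\Ext^n_R(N,R)=0$ for $n\gg0$.
\end{enumerate}
\end{chunk}

\begin{remark}\label{compare}
In \cite[3.1]{Bu} the ring $S$ acts on the homotopy category $\K$ of injective modules, and $\Hom^*_\K(C,C)$ is required to be Noetherian over $S$ for every compact object $C$. These hypotheses imply ours, so we prove the theorem in the generality of \cite{Bu}.

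To see this, restrict the action to semi-injective complexes, which gives an action on $\D(R)$. (The sign in \cite{Bu} is printed as $(-1)^{|s|}$. That rule forces $2\zeta_X(s)=0$ for odd $|s|$, and so implies \eqref{central}.) It remains to check that an injective resolution $\mathsf{i}N$ of a finitely generated module $N$ is compact; compare \cite[\S2]{Kr}. The cone of $N\to\mathsf{i}N$ is acyclic and bounded below, so $\Hom_\K(\mathsf{i}N,X)\cong H^0\Hom_R(N,X)$ for $X\in\K$. For $N=R$ this is $H^0(X)$. The functor $H^0$ preserves the coproducts of $\K$, because $\Hom_R(H^0(X),E)\cong\Hom_\K(X,E)$ for every injective module $E$. Thus $\mathsf{i}R$ is compact, and $R$ is left Noetherian as in \ref{first}(1). Coproducts in $\K$ are then formed degreewise, so $H^0\Hom_R(N,-)$ preserves them.
\end{remark}

\begin{chunk}\label{koszul}
For $s\in S^e$ and $X\in\D(R)$, a \emph{Koszul object} $X\koz s$ is defined by an exact triangle
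\[ \Sigma^{-e}X\xrightarrow{\ \Sigma^{-e}\zeta_X(s)\ }X\longrightarrow X\koz s\longrightarrow\Sigma^{1-e}X. \]
This differs by a shift from the convention in \cite{Bu}. Its cohomology sequence contains
\begin{equation}\label{coh}
H^n(X)\longrightarrow H^n(X\koz s)\longrightarrow H^{n+1-e}(X).
\end{equation}
Let $Y$ be a complex and set $E=\Ext^*_R(X,Y)$. By \eqref{central}, the first map of the triangle induces multiplication by $s$ on $E$, up to sign. So there is an exact sequence of $S$-modules
\begin{equation}\label{les}
0\longrightarrow E/sE\longrightarrow\Ext^*_R(X\koz s,Y)\longrightarrow\{\alpha\in E\mid s\alpha=0\}\longrightarrow0,
\end{equation}
in which the map on the right is induced by $X\to X\koz s$.
\end{chunk}

The following proposition is the only place where the torsion hypothesis is used.

\begin{prop}\label{approx}
Let $R$ have Noetherian cohomology over $S$, and let $M$ be a complex such that $\Ext^*_R(M,M)$ is $S^+$-torsion. For every finitely generated module $N$ there is a morphism $N\to C$ in $\Df(R)$ such that:
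\begin{enumerate}[\rm(1)]
\item $H^n(C)=0$ for $n<0$;
\item for each finitely generated module $L$, one has $\Ext^n_R(C,L)=0$ for $n\gg0$;
\item the induced map $\Ext^*_R(C,M)\to\Ext^*_R(N,M)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
The identity of $M$ is killed by a power of $S^+$. Take finitely many homogeneous generators of $S^+$ and raise them to suitable powers, to get elements $s_1,\dots,s_r$ of positive degree with $\zeta_M(s_i)=0$. Put $C_0=N$ and $C_i=C_{i-1}\koz s_i$. We take the composite $N\to C_1\to\cdots\to C_r=C$.

Since each $s_i$ has degree at least one, \eqref{coh} and induction show that $C_i$ lies in $\Df(R)$ and has no cohomology in negative degrees. This gives (1).

By \ref{first}(2), \eqref{les} and induction, $\Ext^*_R(C_i,L)$ is a finitely generated $S$-module on which $s_1,\dots,s_i$ act nilpotently. For $i=r$ it is therefore killed by a power of $S^+$, and (2) follows from \ref{first}(3).

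Finally, $s_i$ acts as zero on $\Ext^*_R(C_{i-1},M)$. By \eqref{les}, each map $\Ext^*_R(C_i,M)\to\Ext^*_R(C_{i-1},M)$ is surjective, which gives (3).
\end{proof}

\section{Finite injective dimension}\label{sec:fid}

We first prove two facts about finite algebras, neither of which involves cohomology operators. Until Theorem \ref{main}, let $A$ be a commutative Noetherian ring and $R$ a finite $A$-algebra, and let \emph{module} mean finitely generated module.

\begin{lemma}\label{top}
Assume that $A$ is local. Fix $X\in\Df(R)$, and let $F^*$ be one of the functors $\Ext^*_R(X,-)$ and $\Ext^*_R(-,X)$ on $R$-modules. Suppose that for each simple module $T$ one has $F^n(T)=0$ for $n\gg0$. If $F^q\neq0$, then there are an integer $p\ge q$ and a simple module $T$ with $F^p(T)\ne0$ and $F^{p+1}=0$.
\end{lemma}

\begin{proof}
Let $\m$ be the maximal ideal of $A$. By Nakayama's lemma, every simple module is a module over the Artinian ring $R/\m R$, so there are finitely many up to isomorphism. Hence
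\[ p=\sup\{n\mid F^n(T)\ne0\text{ for some simple }T\} \]
is an integer or $-\infty$. Call a module $N$ \emph{good} if $F^n(N)=0$ for all $n>p$. It suffices to show that every module is good. Extensions of good modules are good, and so modules of finite length are good.

By Noetherian induction we may assume that all proper quotients of $N$ are good. If $\m N=0$, then $N$ has finite length. Otherwise choose $a\in\m$ with $aN\neq0$; then $N/aN$ is good. If $a$ is a zerodivisor on $N$, then $aN$ is also a proper quotient of $N$, so the extension $N$ is good. If it is not, then $0\to N\xrightarrow{a}N\to N/aN\to0$ is exact. Thus $F^n(N)/aF^n(N)$ embeds in $F^n(N/aN)$ or in $F^{n+1}(N/aN)$, according to the variance. For $n>p$ these vanish, and $F^n(N)=0$ by Nakayama's lemma.
\end{proof}

\begin{prop}\label{idR}
Assume that $\dim A<\infty$, and that for each module $N$ one has $\Ext^n_R(N,R)=0$ for $n\gg0$. Then $\id_RR<\infty$.
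\end{prop}

\begin{proof}
Choose a presentation $A^u\xrightarrow{\phi}A^v\to R\to0$ of $R$ as an $A$-module. For $0\le j\le v$, let $B_j$ be the quotient of $A$ by the ideal of minors of $\phi$ of size $j+1$. Each $\Hom_A(R,B_j)$ is a finitely generated left $R$-module, through right multiplication on $R$. So there is an integer $b\ge0$ with
\[ \Ext^n_R(\Hom_A(R,B_j),R)=0\quad\text{for all }n>b\text{ and all }j. \]
By \ref{baer}, it suffices to show that $\Ext^q_R(-,R)=0$ for $q>b+\dim A$. By \ref{local} we may assume, keeping the same $b$, that $A$ is local, with maximal ideal $\m$ and residue field $k$.

Let $j$ be the rank of $\phi\otimes_Ak$ and put $B=B_j$, a nonzero local ring. Over $B$, some minor of $\phi$ of size $j$ is a unit and all minors of size $j+1$ vanish. Row and column operations therefore reduce $\phi$ to an identity block surrounded by zeros, so $R\otimes_AB$ is free over $B$. Hence $\Hom_A(R,-)$ is exact on $B$-modules.

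Let $x_1,\dots,x_t\in\m$ be a maximal $B$-regular sequence; thus $t\le\dim A$, and $k$ embeds in $V=B/(x_1,\dots,x_t)B$. The modules $U_i=\Hom_A(R,B/(x_1,\dots,x_i)B)$ fit into exact sequences
\[ 0\longrightarrow U_{i-1}\xrightarrow{\ x_i\ }U_{i-1}\longrightarrow U_i\longrightarrow0. \]
By induction, $\Ext^n_R(U_t,R)=0$ for $n>b+t$. Every simple module $T$ is a nonzero $k$-vector space, so $\Hom_R(T,U_t)\cong\Hom_A(T,V)\ne0$, and $T$ embeds in $U_t$.

Now suppose that $\Ext^q_R(-,R)\neq0$, and take $p\ge q$ and $T$ as in Lemma \ref{top}. The exact sequence
\[ \Ext^p_R(U_t,R)\longrightarrow\Ext^p_R(T,R)\longrightarrow\Ext^{p+1}_R(U_t/T,R)=0 \]
shows that $\Ext^p_R(U_t,R)\ne0$. Hence $q\le p\le b+t\le b+\dim A$.
\end{proof}

\begin{prop}\label{pd}
Assume that $\id_RR\le d$, where $d\ge0$, and let $C\in\Df(R)$ satisfy conditions {\rm(1)} and {\rm(2)} of Proposition \ref{approx}. Then $C$ is isomorphic in $\D(R)$ to a bounded complex of projective modules that is zero in degrees below $-d$.
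\end{prop}

\begin{proof}
Set $F^n=\Ext^n_R(C,-)$. By (1), we may represent $C$ by a complex in non-negative degrees. Mapping it to an injective resolution of $R$ of length at most $d$ shows that $F^n(R)=0$ for $n>d$.

By \ref{trunc} it suffices to prove that $F^{d+1}=0$, and by \ref{local} we may assume that $A$ is local. If $F^{d+1}\neq0$, take $p>d$ and $T$ as in Lemma \ref{top}. Since $F^{p+1}=0$, a surjection $R\to T$ induces a surjection from $F^p(R)=0$ onto $F^p(T)\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $R$ have Noetherian cohomology over a ring of cohomology operators $S$. Let $M$ be a complex of arbitrary $R$-modules with $H^n(M)=0$ for $n>h$. If $\Ext^*_R(M,M)$ is $S^+$-torsion, then $\id_RM\le h+\id_RR<\infty$.
\end{theorem}

\begin{proof}
We may assume that $R\neq0$. By \ref{first} and Proposition \ref{idR}, $R$ is a finite $S^0$-algebra and $d=\id_RR$ is finite.

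Let $N$ be a finitely generated module, and take $N\to C$ as in Proposition \ref{approx}. By Proposition \ref{pd}, we may represent $C$ by a bounded complex of projective modules in degrees $\ge-d$. We may represent $M$ by a complex in degrees $\le h$. Then $\Hom_R(C,M)$ is zero in degrees above $h+d$, so $\Ext^{h+d+1}_R(C,M)=0$. By Proposition \ref{approx}(3), this group surjects onto $\Ext^{h+d+1}_R(N,M)$. Now \ref{baer} gives $\id_RM\le h+d$.
\end{proof}

\begin{remark}
Finiteness of the Krull dimension is used only in Proposition \ref{idR}, which supplies the case $M=R$ of the theorem. It cannot be dropped. For a counterexample, let $R$ be Nagata's regular ring of infinite Krull dimension (see \cite[\S2]{GIK}), and take $M=R$ and $S=R$ in degree zero.
\end{remark}

As in \cite[Corollary 4.5]{Bu}, finitely many vanishing groups suffice.

\begin{cor}\label{gap}
Let $R$ have Noetherian cohomology over $S$, and let $M$ be a complex with $H^n(M)=0$ for $n>h$. Let $s_1,\dots,s_r$ be homogeneous generators of $S^+$. If each degree $|s_i|$ has a positive multiple $n_i$ with $\Ext^{n_i}_R(M,M)=0$, then $\id_RM\le h+\id_RR<\infty$.
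\end{cor}

\begin{proof}
Each $\zeta_M(s_i)$ is nilpotent, so a power of $S^+$ kills $\Ext^*_R(M,M)$.
\end{proof}

\section{Applications}\label{sec:apps}

We recover the two applications in \cite[\S5]{Bu}, and refer there for the construction of the operators. In both, $M$ is a complex with $H^n(M)=0$ for $n>h$.

\begin{chunk}
Let $R$ be the quotient of a commutative Noetherian regular ring of finite Krull dimension by a regular sequence of length $c$. Then $R$ has Noetherian cohomology over $R[\chi_1,\dots,\chi_c]$, where $|\chi_i|=2$; the finite generation is due to Gulliksen \cite{Gu}. As $R$ is Gorenstein, $\id_RR=\dim R$, and Corollary \ref{gap} gives the following.
\end{chunk}

\begin{cor}
If $\Ext^{2n}_R(M,M)=0$ for some $n\ge1$, then $\id_RM\le h+\dim R$. \qed
\end{cor}

\begin{chunk}
Let $R$ be a finite dimensional cocommutative Hopf algebra over a field $k$. Let $S$ be the even part of $\Ext^*_R(k,k)$, or the whole ring in characteristic two. By the theorem of Friedlander and Suslin \cite{FS}, $R$ has Noetherian cohomology over $S$. Since $R$ is self-injective, Theorem \ref{main} takes the following form.
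\end{chunk}

\begin{cor}
If $\Ext^*_R(M,M)$ is $S^+$-torsion, then $\id_RM\le h$. In particular, a module of any dimension with this property is injective, and hence projective. \qed
\end{cor}

\end{document}
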